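\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\newtheorem{theo}{Theorem}\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\A{\mathbb A}\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\U{\mathbb U}\def\V{\mathbb V}\def\OO{\mathcal O}
\def\E{\mathcal E}\def\LL{\mathcal L}\def\F{\mathcal F}\def\J{\mathcal J}
\def\f{\mathbf f}\def\cc{\mathsf c}\def\wt{\widetilde}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\Ind}{Ind}
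\DeclareMathOperator{\Real}{Re}\DeclareMathOperator{\Imag}{Im}

\begin{document}
\title[Doubling for orthogonal and symplectic coverings]{Doubling Constructions and Tensor Product $L$-Functions: orthogonal and symplectic coverings of every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the doubling integral of Cai, Friedberg, Ginzburg and Kaplan to coverings of arbitrary degree of odd orthogonal groups, even orthogonal groups of trivial discriminant, and symplectic groups. We prove that it represents the partial tensor product $L$-function of every pair of genuine cuspidal representations, factor by factor when this $L$-function is a product of shifts. No conjecture is assumed. The main new step is a uniform evaluation of the unramified integrals, which needs no cocycle formulas.
\end{abstract}
\maketitle

\section{Introduction}
Most Rankin--Selberg integrals are Eulerian because Whittaker models are unique, and this uniqueness fails on covering groups. The doubling method of Piatetski-Shapiro and Rallis \cite{PSR} uses no such model. Cai, Friedberg, Ginzburg and Kaplan \cite{CFGK} generalized it, and proved that their integral represents $L^S(s,\pi\times\tau)$ for cuspidal $\pi$ on the split linear group $\Sp_{2n}$ or $\SO_{2n}$ and cuspidal $\tau$ on $\GL_k$. See \cite{CFK} for the other split groups and the application to functoriality.

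A version for coverings of all split classical groups was proposed in \cite{Ann}, subject to a conjecture on the existence of the inducing data. Kaplan \cite{Ka} carried it out for $m$-fold coverings of $\Sp_{2n}$. His unramified computation assumes $\mu_{2m}\subset F$. His global theorem assumes two conjectures on $\tau$, which hold for $m\le2$ or $k=1$. Cai \cite{Cai2} defined the integrals for coverings of the other classical groups and showed that they are Eulerian, given suitable inducing data. We know of no evaluation of the unramified integrals for orthogonal coverings. Here we evaluate them, and we construct the inducing data for every $\tau$.

Let $m\ge1$ and $r=m/\gcd(m,2)$, and let $F$ be a number field containing $\mu_m$. Let $V$ be a symplectic or quadratic space over $F$ of dimension $c$, and put $n=\lfloor c/2\rfloor$. In the quadratic case assume $c\ge3$, and that the signed discriminant is trivial if $c$ is even. The Witt index is arbitrary. Let $G=\Sp(V)$ or $\SO(V)$, and let $\wt G$ be the restriction to $G$ of Matsumoto's $m$-fold covering of $\SL(V)$. Let $\wt\GL_k$ be the covering obtained in the same way from $\GL_k\subset\SL_{2k}$, $g\mapsto\diag(g,{}^tg^{-1})$. Our main result is the following.

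\begin{theo}\label{A}
Let $\pi$ and $\tau$ be any genuine irreducible unitary cuspidal representations of $\wt G(\A)$ and $\wt\GL_k(\A)$. There is a divisor $d$ of $\gcd(k,r)$, and a family $\tau^\circ=(x_v)$ of semisimple classes in $\GL_{k/d}(\C)$, such that the Satake parameters of $\tau$ are
\begin{equation}\label{param}
x_v\otimes\diag(q_v^{(d-1)/2},q_v^{(d-3)/2},\ldots,q_v^{(1-d)/2}).
\end{equation}
For a large enough finite set of places $S$, data unramified outside $S$, and $\Real s\gg0$, the doubling integral \eqref{global} satisfies
\[
Z(s,\varphi_1,\varphi_2,f)=Z_S(s)\,\frac{L^S(s+\frac12,\pi\times\tau^\circ)}{b^S(s)}.
\]
Here $Z_S(s)$ is an integral over the places of $S$, which is nonzero for suitable data. For orthogonal $G$,
\[
b(s)=\prod_{\substack{1\le u\le rc\\ u\equiv rc\ (2)}}L(2s+u,\tau^\circ,\wedge^2)\prod_{\substack{1\le u\le rc\\ u\not\equiv rc\ (2)}}L(2s+u,\tau^\circ,\Sym^2).
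\]
For symplectic $G$, multiply this by $L(s+rn+\frac12,\tau^\circ)$ if $m$ is odd, and exchange $\wedge^2$ with $\Sym^2$ if $m$ is even.
\end{theo}

If $d=1$, the numerator is $L^S(s+\frac12,\pi\times\tau)$. This holds when $\gcd(k,r)=1$, or when one component $\tau_v$ with $v\notin S$ is tempered. In particular $m=1$ gives the identity of \cite{CFGK}. In general
\[
L^S(s,\pi\times\tau)=\prod_{i=1}^dL^S(s+\tfrac{d+1}2-i,\pi\times\tau^\circ),
\]
and the integral represents each factor. The integer $d$ cannot be removed from the construction, see Remark~\ref{sharp}. We do not treat unitary groups or even orthogonal groups of nontrivial discriminant, and we do not study the ramified factors.

The unramified integral is reduced to a Levi subgroup, as in \cite{LR,CFGK,Ka}. We do this in one step and for all $G$ at once, by the deformation of gradings of Gomez, Gourevitch and Sahi \cite{GGS}. Two integrals remain, for $\GL_1$ and for $\SO_1$, and we determine both from their zeros and poles. The first was computed in \cite{Ka} by another method, assuming $\mu_{2m}\subset F$. The second is a Whittaker function on a covering of an even orthogonal group. When $4\mid m$ it produces the extra factor $L(s+\frac12,\tau^\circ)$ which the dual group predicts.

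The inducing data are the residual representations introduced conditionally by Suzuki \cite{Su}. One must show that the rightmost pole of $L^S(s,\tau\times\bar\tau)$ is an integer. Unitarity shows that it is rational, and a large sieve inequality in the manner of Duke and Kowalski \cite{DK} excludes a denominator.

In \S\ref{s:global} we define and unfold the global integral. The unramified integrals are computed in \S\ref{s:local}, and the inducing data are constructed in \S\ref{s:speh}. Theorem~\ref{A} follows from Theorems~\ref{speh}, \ref{unfold} and \ref{unram}.

\section{The global construction}\label{s:global}
\subsection{Coverings and unramified representations}\label{prelim}
Fix an embedding $\mu_m\subset\C^*$ and a nontrivial character $\psi$ of $F\backslash\A$. Since $\SL$ is perfect, isomorphisms of vector spaces lift uniquely to the local and adelic coverings $\wt\SL$. The splittings over rational points and over unipotent subgroups are unique. So are the splittings over integral points at the places not dividing $6m$, which we call \emph{tame}. Subgroups of $\SL$ receive the restricted covering and splittings.

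The preimages of $\SL(W_1)$ and $\SL(W_2)$ in $\wt\SL(W_1\oplus W_2)$ are $\wt\SL(W_1)$ and $\wt\SL(W_2)$, and they commute \cite{BLS}. Hence the blocks of our Levi subgroups commute. We write $\times$ for normalized induction, and $\sigma[s]=|\det|^{s/r}\sigma$. The geometric lemma, derivatives and the Bernstein decomposition hold as for linear groups \cite{KP,KS}.

Consider a tame place, with integers $\OO$, uniformizer $\varpi$ and residue cardinality $q$. We use four facts.

\smallskip\noindent\textbf{(T1)} The center of $\wt\GL_1$ lies over the $r$-th powers, and its genuine irreducible representations have dimension $r$. Let $z$ be a lift of $\varpi^r$, rescaled by a complex root of unity so that an isometry exchanging the isotropic lines of a hyperbolic plane takes $z$ to $z^{-1}$. It is unique up to sign. Satake parameters are the eigenvalues of $z$ on the inducing data. The twist $[s]$ multiplies them by $q^{-s}$.

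Put $\cc(y)=(1-q^{-1}y)/(1-y)$. The Gindikin--Karpelevich factor \cite{Gao18} of a root $\epsilon_a\pm\epsilon_b$ is $\cc(t_at_b^{\pm1})$. For a long root of $\Sp$ with $m$ even it is $\cc(t_a^2)$. For a long root of $\Sp$ with $m$ odd, and for a short root of $\SO_{2n+1}$ with $4\mid m$, it is $\cc(\pm t_a)$. No other root of unity intervenes, because a pole occurs only at data fixed by the reflection.

The last two cases are those in which the dual group of $\wt G$ is $\SO_{2n+1}(\C)$. There we choose $z$ so that the sign is $+$. The parameter $t_\pi$ has the eigenvalues $t_a^{\pm1}$, together with $1$ in these two cases, and $L(s,\pi\times\tau)=\det(1-q^{-s}t_\pi\otimes t_\tau)^{-1}$. In the other cases Theorem~\ref{A} does not depend on the sign of $z$.

\smallskip\noindent\textbf{(T2)} The genuine Iwahori--Hecke algebra of $\wt\GL_N$ has the same Bernstein presentation as that of $\GL_N$, with $z$ in place of $\varpi$ \cite{Sa,GGK}. The resulting equivalence of Iwahori blocks respects induction, Jacquet functors and Satake parameters, so the results of \cite{Ze} apply. In both algebras the involution is given by $T_w^*=T_{w^{-1}}$ on the finite Weyl group and by $\theta_\mu^*=T_{w_0}\theta_{-w_0\mu}T_{w_0}^{-1}$. (For dominant $\mu$ this is additivity of lengths.) By \cite{BM}, unitary representations of $\wt\GL_N$ therefore go to unitary representations.

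\smallskip\noindent\textbf{(T3)} Let $\Theta_l(x)$ be generated by the spherical vector of the principal series of $\wt\GL_l$ whose parameter is the \emph{string} $(xq^{(l-1)/2},\ldots,xq^{(1-l)/2})$. Define $\Theta^\pm_{D_l}$ on $\wt\SO_{2l}$ in the same way from $\pm(q^{l-1},\ldots,q,1)$. These theta representations are irreducible, and so are their Jacquet modules. The Whittaker space of $\Theta_l(x)$ has dimension $\binom rl$, and that of $\Theta_{D_l}^\pm$ is zero if $2l-2>r$ \cite{Gao17,GGK}. (In the latter case there are no $l$ integers with all $y_a\pm y_b\not\equiv0\bmod r$.) For $\psi$ unramified, the spherical Whittaker function of $\Theta_r(x)$ is nonzero at the identity. This statement concerns only $\wt\SL_r$, and is contained in \cite[\S I.4]{KP}.

\smallskip\noindent\textbf{(T4)} A grading of an $N$-dimensional space and an endomorphism $\f$ of degree $-1$ define a unipotent group (the positive degrees) and its character $\psi(\tr(\f\log u))$. This gives a twisted Jacquet module, and globally a Fourier coefficient. If the module of an irreducible representation of $\wt\GL_N$ is nonzero, then $\f$ lies in the closure of a maximal orbit of its wave front set. For $\f$ in a maximal orbit, the dimension of the module is positive and independent of the grading \cite{MW87,Pa}. If the grading has one-dimensional pieces, we call the module semi-Whittaker.

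\subsection{Whittaker--Speh--Shalika representations}
The $(K,c)$ coefficient is the one with $K$ consecutive graded pieces of dimension $c$, identified with each other by $\f$.

\begin{definition}
An irreducible genuine automorphic representation of $\wt\GL_{Kc}(\A)$ is of type $(K,c)$ if its $(K,c)$ coefficient is nonzero and, at almost all places, the $(K,c)$ module is one-dimensional and all modules with $\f^K\ne0$ vanish.
\end{definition}

For $x=(x_1,\ldots,x_\kappa)$ put $K=r\kappa$ and $\rho_c(x)=\Theta_{rc}(x_1)\times\cdots\times\Theta_{rc}(x_\kappa)$.

\begin{lemma}\label{localspeh}
Assume $q^{-1/2}<|x_i|<q^{1/2}$ for all $i$. Then $\rho_c(x)$ is irreducible, satisfies the local conditions of the definition, and embeds in
\begin{equation}\label{embed}
|\det|^{(1-c)/2}\rho_1(x)\times|\det|^{(3-c)/2}\rho_1(x)\times\cdots\times|\det|^{(c-1)/2}\rho_1(x).
\end{equation}
\end{lemma}
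\begin{proof}
Two of the strings are either equal or lie in different cosets of $q^\Z$, so $\rho_c(x)$ is irreducible. The pieces of a Jacquet module correspond to cuttings of each string into consecutive intervals. By (T3), a piece is generic only if all intervals have length at most $r$. So a semi-Whittaker module with a block larger than $K$ vanishes. For $c$ blocks of size $K$, only the cutting into equal intervals contributes, and it gives dimension $1$. Now apply (T4).

The piece for this cutting is the inducing representation of \eqref{embed}. No other piece has the same cuspidal support in each block, so it is a direct summand. Frobenius reciprocity gives the embedding.
\end{proof}

\begin{theorem}\label{speh}
Let $\tau$ be as in Theorem~\ref{A}. There is a divisor $d$ of $\gcd(k,r)$ such that, at every tame place where $\tau$ is unramified, its parameter has the form \eqref{param} with $q_v^{-1/2}<|x_{v,i}|<q_v^{1/2}$. Put $\kappa=k/d$ and $K=r\kappa$. For each $c$ there is a residual (or cuspidal) representation $\E_\tau$ of type $(K,c)$, whose components at these places are the $\rho_c(x_v)$.
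\end{theorem}
The proof occupies \S\ref{s:speh}.

\begin{remark}\label{sharp}\normalfont
Suppose $d>1$. Then no representation of type $(rk,c)$ has the parameters $t_\tau\otimes\diag(q^{(rc-1)/2},\ldots,q^{(1-rc)/2})$ used in \cite{Ann,Ka}. Indeed these contain a string longer than $rc$, so the semi-Whittaker module with $c$ blocks vanishes, and (T4) applies.

This case occurs. For $m=4$, the covering $\wt\GL_2$ restricts to the double covering of $\SL_2$, which has cuspidal theta series. The cuspidal spectrum of $\wt\GL_2(\A)/\R_{>0}$ is induced from that of the cocompact subgroup generated by $\GL_2(F)$ and the preimage of $\SL_2(\A)$. So some $\tau$ pairs nontrivially with such a theta series. Its Satake parameters have $|t_1/t_2|=q^{\pm1}$, whence $d=2$.
\end{remark}

\subsection{The global integral}
Let $\U$ be the quadratic space with basis $e'$ and $e_i$, $|i|<K$, whose nonzero products are $(e',e')=1$ and $(e_i,e_{-i})=(-1)^{i+1}$. Give $e_i$ degree $i$ and $e'$ degree $0$. Define $\f\in\mathfrak{so}(\U)$ by $\f e_i=e_{i-1}$ and $\f e_{1-K}=\f e'=0$. The Lagrangian
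\[
L=\langle e_0+e',e_{-1},\ldots,e_{1-K}\rangle
\]
is $\f$-stable, and $\langle e_0-e',e_1,\ldots,e_{K-1}\rangle$ is a Lagrangian complement.

Let $H$ be the connected isometry group of $\V=V\otimes\U$. Let $P=MN$ be the stabilizer of $\Lambda=V\otimes L$, so that $M=\GL(\Lambda)=\GL_{Kc}$, and let $\bar N$ be opposite to $N$. Let $U<H$ be the unipotent group of positive degrees, with the character $\psi_U(u)=\psi(\frac12\tr(\f\log u))$. Its restriction to $U\cap P=U\cap M$ defines the $(K,c)$ coefficient $\lambda$ on $\E_\tau$.

Let $(g_1,g_2)\in G\times G$ act by $g_1$ on each $V\otimes e_i$ and by $g_2$ on $V\otimes e'$. This action fixes the grading and $\f$. By \S\ref{prelim} it lifts to a map $\wt G\times\wt G\to\wt H$. On $\mu_m\times\mu_m$ this map is $\zeta_1^{2K-1}\zeta_2=\zeta_1^{-1}\zeta_2$, since $m\mid2K$. In particular the diagonal is a homomorphism $G(\A)\to\wt M(\A)$.

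For $\xi\in\E_\tau$, the function $\lambda((g,g)\xi)$ on $G(F)\backslash G(\A)$ transforms under $G(\A^S)$ by a fixed character, because the local modules are one-dimensional. By weak approximation it is determined by its value at $1$. Thus
\[
\lambda((g,g)\xi)=\omega(g)\lambda(\xi)
\]
for an automorphic character $\omega$ of $G(\A)$.

Let $E(h;f,s)$ be the Eisenstein series of a standard section $f$ of $\Ind_{\wt P(\A)}^{\wt H(\A)}\E_\tau[s]$, and let $E^{U,\psi_U}$ be its Fourier coefficient. For $\varphi_1,\varphi_2\in\pi$ define
\begin{equation}\label{global}
Z(s,\varphi_1,\varphi_2,f)=\int\limits_{(G(F)\backslash G(\A))^2}\omega^{-1}(g_1)\varphi_1(g_1)\overline{\varphi_2(g_2)}\,E^{U,\psi_U}((g_1,g_2);f,s)\,dg_1\,dg_2.
\end{equation}
The integrand does not depend on the lifts of $g_1,g_2$. The integral is meromorphic in $s$, by the continuation of $E$ \cite{MW} and the rapid decay of cusp forms.

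\subsection{Unfolding of the global integral}
\begin{theorem}\label{unfold}
For $\Real s\gg0$, the integral \eqref{global} equals $\int_{G(\A)}\langle\varphi_1,\pi(g)\varphi_2\rangle\Phi(g)\,dg$, where
\begin{equation}\label{Phi}
\Phi(g)=\int_{(U\cap P)(\A)\backslash U(\A)}\lambda\big(f(u(1,g))\big)\psi_U^{-1}(u)\,du.
\end{equation}
For decomposable data it is a product $Z_S(s)\prod_{v\notin S}Z_v(s)$ of integrals of the same form, and $Z_S(s)\ne0$ for suitable data.
\end{theorem}
\begin{proof}
This is the argument of \cite{CFGK,Cai1,Cai2}, in a short form. The series is a sum over the Lagrangians in the $H(F)$-orbit of $\Lambda$. By the Bruhat decomposition, each $U(F)$-orbit contains exactly one graded Lagrangian $\Lambda'$. Let $I_{\Lambda'}$ be its contribution to $E^{U,\psi_U}$. Let $P'$ be the stabilizer of $\Lambda'$, with unipotent radical $N'$.

We have $I_{\Lambda'}=0$ unless $\psi_U$ is trivial on $U\cap N'$. This means $\f\in(\mathfrak n')^\perp=\mathfrak p'$, that is, $\f\Lambda'\subset\Lambda'$. In that case $I_{\Lambda'}$ contains, as an inner integral, the Fourier coefficient of $\E_\tau$ attached to the graded space $\Lambda'$ and $\f|_{\Lambda'}$. If $\Lambda'$ has a component of positive degree, then $\f^K\Lambda'\ne0$ and this coefficient vanishes. So we may assume $\Lambda'=\Lambda_0\oplus\V_{<0}$, with $\Lambda_0$ Lagrangian in $\V_0$.

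Suppose $A=\Lambda_0\cap(V\otimes e')\ne0$. Expand the inner coefficient along $\mathrm{Hom}(\Lambda_0/A,A)\subset\GL(\Lambda')$. A nontrivial character is given by a nonzero map $\f':A\to\Lambda_0/A$. Its term is the coefficient attached to $\f+\f'$, with $A$ placed in degree $1$. It vanishes because $(\f+\f')^KA\ne0$. Hence the inner coefficient is invariant under the adelic points of $\mathrm{Hom}(\Lambda_0/A,A)$. The unipotent radical of the stabilizer of $A$ in the second copy of $G$ preserves $\Lambda'$, and acts on it through this group. Since $\varphi_2$ is cuspidal, the $G(F)\times G(F)$-orbit of $\Lambda'$ contributes zero to \eqref{global}.

The remaining $\Lambda_0$ are the graphs of the elements of $G(F)$. They form one orbit, whose stabilizer is the diagonal. As $I_\Lambda(g_1,g_1g)=\omega(g_1)\Phi(g)$, the formula follows. The factorization holds because the local modules are one-dimensional outside $S$.

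Finally, $(u,g)\mapsto Pu(1,g)$ is an open embedding of $(U\cap\bar N)\times G$ in $P\backslash H$. A smooth section supported near the base point gives $Z_S(s)\ne0$. By continuity so does some section which is finite under the maximal compact subgroup.
\end{proof}

\section{The local integrals with unramified data}\label{s:local}
Notation is now local. The place is tame, $V$ is split and unimodular, and $\psi$ is unramified. The residue characteristic is large in terms of $K$ and $c$. Integral points have volume $1$. Let $x$ be as in Lemma~\ref{localspeh}, and let $(t_1,\ldots,t_n)$ be the parameter of $\pi$. Put
\[
\beta(y)=\prod_{u=1}^r(1-q^{-u}y).
\]

\subsection{The computation}
We normalize $\lambda$ to be $1$ on the spherical vector; this is possible by \S\ref{s:red}. The integrals are treated as formal series in $Y=q^{-s/r}$. The power of $Y$ at $h\in H$ is determined by the norm of the Pl\"ucker vector of $h^{-1}\Lambda$. Orbits of unipotent groups on vectors are closed. Hence each coefficient of an integral over $(R\cap P)\backslash R$, with $R$ unipotent, is an integral over a compact set. The Pl\"ucker coordinates at $u(1,g)$ include the entries of $g^{-1}$, so the same holds after integrating over $G$.

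\begin{theorem}\label{unram}
With normalized unramified data, $Z_v(s)=L(s+\frac12,\pi\times\tau^\circ)/b(s)$.
\end{theorem}

We absorb $q^{-s}$ into $x$. Let $v_1,\ldots,v_c$ be an integral basis of $V$ in which $v_a$ pairs only with $v_{c+1-a}$. Give $v_a\otimes\U$ the \emph{weight} $c+1-2a$. The subgroup of $H$ of weight zero is $\prod_{a\le n}\GL(v_a\otimes\U)$, times $\SO(v_{n+1}\otimes\U)$ if $c$ is odd. Each factor carries an integral.

Let $P_1<\GL(\U)$ be the stabilizer of $L$. Let $(U_1,\psi_1)$ be the group and character defined by the grading and $\f$. Let $f_1$ be the spherical vector of $\rho_1(x)\times\rho_1(x')$, induced from $P_1$, composed with the Whittaker functionals of the two factors and normalized by $f_1(1)=1$. With $z\in\wt\GL(Fe')$, put
\[
Z_1(t;x,x')=\sum_{j\in\Z}t^{-j}\int_{(U_1\cap P_1)\backslash U_1}f_1(uz^j)\psi_1^{-1}(u)\,du.
\]
For odd $c$, the element $\f$ is regular in the Lie algebra of $\SO(v_{n+1}\otimes\U)$. Let $Z_0(x)$ be the corresponding Jacquet integral of the normalized spherical vector in the representation induced from $\rho_1(x)$. For even $c$ put $Z_0=1$.

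\begin{lemma}\label{reduction}
We have $Z_v=\mathsf d(x)Z_0(x)\prod_{a=1}^nZ_1(t_a;x,x^{-1})$. Here $\mathsf d(x)$ is the product of the Gindikin--Karpelevich factors of the roots of $\bar N$ of positive weight, for the parameter of \eqref{embed}.
\end{lemma}
\begin{proposition}\label{GL1}
$\displaystyle Z_1(t;x,x')=\frac{\prod_{i,j}\beta(x_i/x'_j)}{\prod_i(1-q^{-1/2}x_i/t)\prod_j(1-q^{-1/2}t/x'_j)}$.
\end{proposition}
\begin{proposition}\label{SO1}
For odd $c$,
\[
Z_0(x)=\prod_{i<j}\beta(x_ix_j)\prod_i\Big(\big[1+q^{-1/2}x_i\big]\prod_{\substack{1<u<r\\u\not\equiv r\ (2)}}(1-q^{-u}x_i^2)\Big),
\]
where the factor in square brackets appears only for even $r$.
\end{proposition}
These statements are proved in \S\ref{s:red}, \S\ref{s:GL1} and \S\ref{s:SO1}.

\begin{proof}[Proof of Theorem~\ref{unram}]
The denominators in Proposition~\ref{GL1} give the factors of $L(s+\frac12,\pi\times\tau^\circ)$ which involve the $t_a$. We collect the others.

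Block $a$ of \eqref{embed} consists of the strings of length $r$ centered at $x_iq^{-r(a-(c+1)/2)}$. A root of $\bar N$ joining blocks $a$ and $a'$ has positive weight when $p=a+a'-c-1>0$. Fix $i\le j$, and put $y=x_ix_j$ and $\beta_p=\beta(q^{-rp}y)$. By telescoping, the roots joining two different strings contribute $\beta_p/\beta_{p-1}$. The roots joining two different entries of one string contribute $\beta_p/\prod_{u=1}^r(1-q^{-r(p-1)-2u}y)$.

Passing from $c-2$ to $c$ adds the vectors $v_1,v_c$, and the pairs of blocks $\{c,a'\}$ with $2\le a'\le c$. This multiplies the part of $\mathsf d$ belonging to $y$ by
\[
\frac{\beta_{c-2}\beta_{c-1}}{\beta_0^2}\quad(i<j),\qquad
\frac{\beta_{c-2}\beta_{c-1}}{\beta_0\prod_{u=1}^r(1-q^{-r(c-2)-2u}y)}\quad(i=j).
\]
The numerator of the new $Z_1$ cancels the powers of $\beta_0$. Starting from $Z_0$ we obtain
\[
\prod_{i<j}\prod_{u=1}^{rc}(1-q^{-u}x_ix_j)\prod_i\prod_{\substack{1\le u\le rc\\u\not\equiv rc\ (2)}}(1-q^{-u}x_i^2),
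\]
divided by $\prod_i(1-q^{-1/2}x_i)$ if $c$ is odd and $r$ is even. This proves the orthogonal case.

For $\Sp$ there are also the long roots, at the entries $x_iq^{1/2-u}$ with $1\le u\le rn$. By (T1) they contribute
\[
\frac{1-q^{-rn-1/2}x_i}{1-q^{-1/2}x_i}\quad(m\text{ odd}),\qquad\prod_{u=1}^{rn}\frac{1-q^{-2u}x_i^2}{1-q^{1-2u}x_i^2}\quad(m\text{ even}).
\]
This gives the stated formula.
\end{proof}

\subsection{Whittaker functions}
For any $x\in(\C^*)^\kappa$, the Whittaker space of $\rho_1(x)$ is one-dimensional. Let $W_x$ be the spherical Whittaker function given by the Jacquet integral, starting from the normalized functionals on the $\Theta_r(x_i)$. Its values at the matrices $\diag(z^j,I)$ are Laurent polynomials in $x$.

\begin{lemma}\label{whit}
\begin{enumerate}
\item\label{w1} Consider a maximal parabolic subgroup of $\GL_N$, or a Siegel parabolic subgroup of $\SO_{2K}$. Let $\chi$ be the determinant of the first block. Induce a quotient of an unramified principal series of the Levi part, twisted by $Y^{\mathrm{val}\,\chi}$, and fix a Whittaker functional on this quotient. The Jacquet integral of the spherical section is a polynomial in $Y$ of degree at most $\sum_\alpha\langle\chi,\alpha^\vee\rangle$, summed over the roots of the unipotent radical. Its constant term is the value of the functional on the spherical vector.
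\item\label{w2} $W_x(1)=\prod_{i<j}\beta(x_i/x_j)$.
\item\label{w3} With $\eta_K=q^{(r-1)/2-r(K-1)/2}$,
\[
\sum_{j\ge0}W_x(\diag(z^j,I))T^j=W_x(1)\prod_i(1-\eta_Kx_iT)^{-1}.
\]
\end{enumerate}
\end{lemma}
Parts \eqref{w2} and \eqref{w3} are due to Suzuki \cite{Su} and Kaplan \cite{Ka}, the latter assuming $\mu_{2m}\subset F$.
\begin{proof}
\eqref{w1} Jacquet integrals are Laurent polynomials. Here no negative power occurs, and the constant term comes from the integral points. For the degree it suffices to treat the Jacquet integral $\mathbf W(\xi)$ of a full principal series, with values in the inducing representation $\xi$ of the torus. For a simple reflection,
\[
\cc(t^\alpha)\mathbf W(s_\alpha\xi)=\Gamma_\alpha(\xi)\mathbf W(\xi).
\]
The operator $\Gamma_\alpha$ is a Tate integral of $\xi\circ\alpha^\vee$ against $\psi$, to which only the valuations $\ge-1$ contribute (\cite[\S I.3]{KP}, \cite{Gao17}). So for a root of the radical, $\Gamma_\alpha=O(Y^{-\langle\chi,\alpha^\vee\rangle})$ and $\cc(t^\alpha)\to1$ as $Y\to0$. Composing these equations bounds the growth at $Y=\infty$ for the associate parabolic subgroup. By symmetry this gives the assertion.

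\eqref{w2} Split $x=(x',x'')$ into parts of lengths $\kappa'$ and $\kappa''$, in general position, and replace $x'$ by $Y^rx'$. By \eqref{w1}, $W_x(1)$ has degree at most $r^2\kappa'\kappa''$ and constant term $W_{x'}(1)W_{x''}(1)$. Suppose $Y^rx'_i/x''_j=q^u$ with $1\le u\le r$. Then exactly two strings are linked. By \cite{Ze}, the spherical vector generates the product in which they are replaced by their union and intersection. The union has length $r+u$, so this product is not generic and $W_x(1)=0$. We have found $r^2\kappa'\kappa''$ distinct zeros. The formula follows by induction.

\eqref{w3} Take $x$ in general position and put $w_j=W_x(\diag(z^j,I))$. On the unnormalized derivative of order $K-1$, $z$ acts semisimply with the eigenvalues $\eta_Kx_i$. So $w_j$ is a combination of the $(\eta_Kx_i)^j$ for $j\gg0$. For every $j\ge0$, $w_j$ is a matrix coefficient of the $j$-th power of the invertible Iwahori--Hecke operator of $\diag(z,I)$. Hence the expansion holds for all $j\ge0$, and the series equals
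\[
W_x(1)\sum_{j<\kappa}p_j(x)T^j\prod_i(1-\eta_Kx_iT)^{-1}.
\]
The function $p_j$ is homogeneous of degree $j$. It is symmetric, by uniqueness of the Whittaker functional. Its denominator divides $\prod_{i<i'}\beta(x_i/x_{i'})$, hence also $\prod_{i>i'}\beta(x_i/x_{i'})$. So it is a Laurent polynomial.

Let $\kappa>1$ and $x_1\to0$. Conjugate $\diag(z^j,I)$ to the left in the Jacquet integral for $\Theta_r(x_1)\times\rho_1(x_2,\ldots,x_\kappa)$. Only the integral points survive in the limit, and $\eta_K^{-j}w_j$ tends to the same quantity for $(x_2,\ldots,x_\kappa)$. By induction $p_j\to0$ for $j>0$. Thus $p_j$ is a polynomial divisible by $x_1\cdots x_\kappa$. As $j<\kappa$, it is zero.
\end{proof}

\subsection{Proof of Lemma~\ref{reduction}}\label{s:red}
We first recall the exchange of roots \cite{GRS}, in the form of \cite{GGS}. Consider a classical or general linear Lie algebra, bigraded by degree and weight. Let $\f$ have degree $-1$ and weight $0$, and assume that $\mathrm{ad}\,\f$ is injective in positive degrees modulo $\varpi$. For our gradings this holds by $\mathfrak{sl}_2$-theory, as the residue characteristic is large. Let $N_0$ be a graded unipotent subgroup of degree $0$ and positive weights which centralizes $\f$.

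For $\theta\ge0$ let $R_\theta$ be generated by $N_0$ and the pieces with $\mathrm{degree}+\theta\cdot\mathrm{weight}>\frac12$. Then $\f$ defines a character $\psi_\f$ of $R_\theta$. The group changes only at the finitely many $\theta$ for which the sum $\mathfrak a$ of the pieces with $\mathrm{degree}+\theta\cdot\mathrm{weight}=\frac12$ is nonzero. At such a $\theta$, write $\mathfrak a=\mathfrak a^-\oplus\mathfrak a^+$ according to the sign of the weight. The groups just before and just after $\theta$ are $R^\mp=R_\theta\exp\mathfrak a^\mp$.

The space $\mathfrak a^-$ has degrees $\ge1$, and $\mathfrak a^+$ has degrees $\le0$. So the pairing $\tr(\f[\,\cdot,\cdot\,])$ between them has no kernel on $\mathfrak a^-$, even modulo $\varpi$. Its kernel $\mathfrak z$ on $\mathfrak a^+$ is the centralizer of $\f$ in $\mathfrak a^+$.

Let $\ell^+$ be an $(R^+,\psi_\f)$-equivariant functional on a smooth representation. Commuting small elements of $\mathfrak a^+$ past $y\in\mathfrak a^-$ shows that $y\mapsto\ell^+(\exp(y)\xi)$ has compact support. If $\xi$ is spherical, the support lies in $\mathfrak a^-(\OO)$. By the Stone--von Neumann theorem, the formula
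\begin{equation}\label{exchange}
\ell^-(\xi)=\int_{\mathfrak a^-}\ell^+(\exp(y)\xi)\,dy
\end{equation}
is a bijection onto the $(R^-,\psi_\f)$-equivariant functionals which are invariant under $\mathfrak z$. It satisfies $\ell^-(\xi)=\ell^+(\xi)$ for spherical $\xi$.

Let $N_G<G$ be the maximal unipotent subgroup of positive weights. Apply the above in $M$, with $N_0$ the diagonal copy of $N_G$. For large $\theta$ let $\lambda_\infty$ be the functional given by \eqref{embed} and the Whittaker functionals of its blocks. By Lemma~\ref{whit}\eqref{w2} we can normalize it to be $1$ on the spherical vector. Formula \eqref{exchange} then defines normalized functionals $\lambda_\theta$ for all noncritical $\theta$, and $\lambda_0=\lambda$.

Now work in $H$, with $N_0=N_G\times N_G$. For any section $f$ put
\[
\ell_\theta(f)=\int_{(R_\theta\cap P)\backslash R_\theta}\lambda_\theta(f(u))\psi_\f^{-1}(u)\,du.
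\]
This is well defined because $\f\in\mathfrak p$ and $N_0\cap P$ is the diagonal. We claim that the $\ell_\theta$ satisfy \eqref{exchange}.

The algebra $\mathfrak p$ contains all negative degrees. In degree $0$, the Lie algebra of the second copy of $G$ is a complement to $\mathfrak p$. Hence $\mathfrak a^+\subset\mathfrak p+\mathfrak n_0$, and
\[
(R^+\cap P)\backslash R^+=(R_\theta\cap P)\backslash R_\theta.
\]
Since $\mathfrak n$ has no positive degrees, $R^-\cap P=(R_\theta\cap P)\exp(\mathfrak a^-\cap\mathfrak m)$. Therefore both sides of \eqref{exchange} are equal to
\[
\int_{(R_\theta\cap P)\backslash R^-}\lambda^+(f(u))\psi_\f^{-1}(u)\,du.
\]
Each coefficient of this integrand is compactly supported, so Fubini's theorem applies. This proves the claim.

Let $f$ be spherical and let $\mathbf z=(1,z^\mu)$, $\mu\in\Z^n$, be an element of the torus of the second copy of $G$. Then $\ell_0(\mathbf zf)=\int_{N_G}\Phi(uz^\mu)\,du$. The function $\Phi$ is bi-invariant under $G(\OO)$, because $\lambda$ is nonzero on the spherical vector and so $\omega$ is unramified. The Iwasawa decomposition gives
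\[
Z_v=\sum_\mu t^{-\mu}\delta_{B_G}^{-1/2}(z^\mu)\,\ell_0(\mathbf zf).
\]
The element $\mathbf z$ normalizes every $(R_\theta,\psi_\f)$. By the claim, $\ell_0(\mathbf zf)=\delta(\mathbf z)\ell_\infty(\mathbf zf)$, where $\delta$ is the modulus on the pieces of positive degree and negative weight.

Let $Q<H$ be the parabolic subgroup of nonnegative weights. The group $R_\infty$ is the product of the radical $N_Q$ and the part of $U$ of weight zero. The integral over $N_Q\cap\bar N$ is a standard intertwining operator. On the Levi part of $Q$ it produces $\mathsf d(x)\delta_Q^{1/2}$ times a product of normalized spherical sections. The section on $\GL(v_a\otimes\U)$ comes from block $a$ of \eqref{embed} and the dual of block $c+1-a$. By the choice of $z$ in (T1), it belongs to
\[
|\det|^{a-(c+1)/2}\big(\rho_1(x)\times\rho_1(x^{-1})\big).
\]

It remains to check that the absolute values cancel. Put $\iota=1$ for $\Sp$ and $\iota=0$ for $\SO$. On the $a$-th coordinate of the torus, the characters $\delta_{B_G}^{-1/2}$, $\delta$, $\delta_Q^{1/2}$ and the last twist have the exponents
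\[
a-\tfrac c2-\iota,\qquad(K-1)(2a-1-c),\qquad K(c+1-2a)-\tfrac12+\iota,\qquad a-\tfrac{c+1}2.
\]
Their sum is zero, and the lemma follows.\qed

\subsection{Proof of Proposition~\ref{GL1}}\label{s:GL1}
As in the linear case \cite{CFGK}, where the idea is credited to Soudry, we compare $Z_1$ with the Whittaker model. Here the comparison is made by counting lengths of modules.

By continuity, take $x,x'$ in general position. Let $I=\rho_1(Y^rx)\times\rho_1(Y^{-r}x')$, a representation over $\C[Y^{\pm1}]$. The torus consisting of the scalars on $Fe'$ and the scalars on $e'^\perp$ fixes $\f$. Let $\J$ be the invariants of its integral points in the twisted Jacquet module $I_{U_1,\psi_1}$. This is a module over $\mathcal A=\C[Y^{\pm1},t^{\pm1}]$, with $t$ acting as $z$. The integral defines an $\mathcal A$-linear map $Z_1:\J\to\C[t^{\pm1}]((Y))$. We filter $\J$ in two ways.

First use the geometric lemma. As in Theorem~\ref{unfold}, only the $\f$-stable graded $K$-dimensional subspaces of $\U$ contribute. These are the sums of $\U_{<0}$ and a line in $\U_0$. The lines other than $Fe'$ and $Fe_0$ form an open orbit of the torus. It contributes the compactly supported genuine functions on $\wt\GL_1$ which are bi-invariant under $\OO^*$. They form a free submodule $\mathcal A\phi$, with $Z_1(\phi)=1$.

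The line $Fe'$ contributes the derivative of order $K-1$ of the first factor. For each $i$ it has one summand. This is the representation of $\wt\GL_1$ with parameter $Y^rx_iq^{(r-1)/2}$, tensored with a Whittaker space of dimension $\binom r{r-1}=r$. The scalars on $e'^\perp$ form a Heisenberg group with the inverse commutator to that of $\wt\GL_1$, since $2K-1\equiv-1\bmod m$. So they act irreducibly on this Whittaker space, and the summand has one-dimensional invariants. The modulus characters on $a\in\GL(Fe')$ multiply to
\[
|a|^{K/2}\,|a|^{(K-1)/2}\,|a|^{-(K-1)}=|a|^{1/2}.
\]
Hence $z$ acts on the summand by $q^{-1/2}Y^rx_i$. In the same way the line $Fe_0$ gives the eigenvalues $q^{1/2}Y^{-r}x'_j$. Up to a unit of $\mathcal A$, the characteristic polynomial of $z$ on $\J/\mathcal A\phi$ is
\[
D=\prod_i(1-q^{-1/2}Y^rx_i/t)\prod_j(1-q^{-1/2}Y^rt/x'_j).
\]

For the second filtration give $e'$ weight $1$ and the $e_i$ weight $0$. Apply \eqref{exchange} from $\theta=0$ to $\theta=K-1$. In this range $\mathfrak z=0$. So, up to a positive character of the torus, $I_{U_1,\psi_1}$ is identified with the module $(\Phi^-)^{2K-2}I$ of Bernstein and Zelevinsky. The images of the spherical vector correspond; call this element $\xi\in\J$.

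The Kirillov submodule of $(\Phi^-)^{2K-2}I$ gives a free submodule $\mathcal A\phi'\subset\J$. Here the Jacquet integral, formed from the normalized functionals of the two factors, identifies the Whittaker module of $I$ with $\C[Y^{\pm1}]$. The quotient $\J/\mathcal A\phi'$ comes from the derivative of order $2K-1$. As above it has one eigenvalue of $z$ for each of the $2\kappa$ strings. Let $D'$ be its characteristic polynomial, and write $\sim$ for equality up to a unit of $\mathcal A$. Parts \eqref{w2} and \eqref{w3} of Lemma~\ref{whit} say that
\[
D'\xi\sim B\phi',\qquad B=\prod_{i,j}\beta(Y^{2r}x_i/x'_j).
\]

Compare the lengths of $\J/\mathcal A\phi$ and $\J/\mathcal A\phi'$ at each prime of height one. This gives $\phi'\sim(D'/D)\phi$ over the fraction field. Hence $Z_1(\xi)\sim B/D$. Both sides are power series in $Y$ with constant term $1$, so they are equal.\qed

\subsection{Proof of Proposition~\ref{SO1}}\label{s:SO1}
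Take $x$ in general position and replace it by $Y^rx$. By Lemma~\ref{whit}\eqref{w1}, $Z_0$ has constant term $1$ and degree at most $K(K-1)$ in $Y$. The asserted formula has simple zeros, and its degree is
\[
r^2\kappa(\kappa-1)+r(r-1)\kappa=K(K-1).
\]
So it suffices to show that $Z_0$ vanishes at a general point $x$ of the zero set of each factor.

For $y\in(\C^*)^K$ let $\sigma(y)$ be generated by the spherical vector of the principal series of $\wt\SO_{2K}$ with parameter $y$. We show that $\sigma(y)$ is not $\psi_\f$-generic, where $y$ is the concatenation of the strings of $x$. Three operations do not affect this property:
\begin{itemize}
\item exchanging adjacent entries whose ratio is not $q^{\pm1}$;
\item exchanging adjacent unlinked strings;
\item inverting the last entry.
\end{itemize}
The first two are isomorphisms by (T2). The third is conjugation by the reflection in $e'$, which fixes $\f$ and the grading. With these operations we can invert a string at the end of $y$, provided that no product of two distinct entries of it is $q^{\pm1}$.

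Suppose $x_ix_j=q^u$ with $1\le u\le r$. Move these two strings to the end and invert the last one. We reach $\Theta_r(x_i)\times\Theta_r(x_j^{-1})$. Its spherical vector generates a non-generic representation, as in Lemma~\ref{whit}\eqref{w2}.

Suppose $x_i=\varepsilon q^{u/2}$, with $\varepsilon=\pm1$, $1\le u<r$ and $u\not\equiv r\bmod2$. Put $l=(r+u+1)/2$ and $p=r-l<l$. The string is $\varepsilon(q^{l-1},\ldots,1,q^{-1},\ldots,q^{-p})$. Move it to the end and invert its last $p$ entries, obtaining $\varepsilon(q^p,\ldots,q)$. This string is contained in $\varepsilon(q^{l-1},\ldots,1)$, so the two can be exchanged. The spherical vector now lies in a representation induced from data whose $\SO_{2l}$ component is $\Theta^\varepsilon_{D_l}$. If $u>1$, then $2l-2>r$ and (T3) finishes the proof.

There remains the case $u=1$, $\varepsilon=-1$, where $2l-2=r$. We show that $\Theta^\varepsilon_{D_l}$ can be $\psi_\f$-generic only for $\varepsilon=1$. Add a hyperbolic plane $\mathbb H$, of degree $0$ and weights $\pm1$, to the $2l$-dimensional space, and give the latter weight $0$. Let $\sigma$ be the $(R_0,\psi_\f)$-coinvariants of $\Theta^\varepsilon_{D_{l+1}}$, with $N_0$ trivial. It is a representation of the covering of
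\[
G_3=\SO(\mathbb H\oplus F(v_{n+1}\otimes e')).
\]
This is the rank one subgroup of $G$ which fixed the sign of $z$ in (T1).

Let $\theta$ increase. The space $\mathfrak z$ is nonzero twice. At $\theta=\frac12$ it is the Lie algebra of the maximal unipotent subgroup of $G_3$. At $\theta=l-\frac12$ it is a line, whose nontrivial characters give Whittaker modules of $\Theta^\varepsilon_{D_{l+1}}$. These vanish by (T3), so this line acts trivially. By \eqref{exchange}, the Jacquet module of $\sigma$ is therefore the $R_\infty$-module, up to a modulus character. The latter module is the tensor product of the $\psi_\f$-Whittaker module of $\Theta^\varepsilon_{D_l}$ with the representation of $\wt\GL_1$ of parameter $\varepsilon q^l$.

The modulus characters multiply to $|a|^l|a|^{-(l-1)}|a|^{-1/2}=|a|^{1/2}$. So $z$ acts on the normalized Jacquet module of $\sigma$ by the single scalar $\varepsilon q^{l-r/2}=\varepsilon q$. If this module is nonzero, then $\sigma$ maps onto a nonzero proper subrepresentation of the principal series of $\wt G_3$ with parameter $\varepsilon q$. A regular principal series of rank one with parameter $t$ is reducible only if $\cc(t)\cc(t^{-1})=0$. Hence $\varepsilon=1$.\qed

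\section{Proof of Theorem~\ref{speh}}\label{s:speh}
In this section all cuspidal representations are on coverings of general linear groups. After a unitary twist we take them to be trivial on the central subgroup $\R_{>0}$. The set $S$ always contains the places which are not tame and those where $\tau$ is ramified.

\subsection{Residues of Eisenstein series}\label{s:res}
We use the following facts from \cite[Chapters I, IV]{MW}, which treats coverings. An automorphic form is determined by its cuspidal components, and their exponents decide square integrability. The operator $M(s):\tau[s]\times\pi\to\pi\times\tau[s]$ satisfies $M(-s)M(s)=1$. In $\Real s\ge0$ it is bounded in vertical strips, away from finitely many poles. These are simple, real and positive, and occur only if $\tau\cong\pi$. The residues are semidefinite Hermitian forms.

On sections unramified outside $S$, $M(s)$ is the product of the local operators in $S$ and
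\[
\cc^S(s,\tau,\pi)=L^S(s,\tau\times\bar\pi)/L^S(s+1,\tau\times\bar\pi).
\]
A local standard intertwining operator never vanishes identically at a point, as sections supported in the open cell show. So a pole of the scalar factor is a pole of the global operator, of at least the same order.

The series $L^S(s,\tau\times\bar\tau)$ and its logarithm have nonnegative coefficients. By Cauchy's identity its coefficient at the $k$-th power of a prime is at least $1$. So its abscissa of convergence $\alpha_S$ is at least $1/k$. By Landau's theorem $\alpha_S$ is a pole of $\cc^S(s,\tau,\tau)$. Let $s_\tau\ge\alpha_S$ be the largest pole of $M(s)$ for $\pi=\tau$.

Put $\mu_i=s_\tau(i-\frac{l+1}2)$. Multiply the Eisenstein series for $\tau[s_1]\times\cdots\times\tau[s_l]$ by $\prod_i(s_i-s_{i+1}-s_\tau)$, and evaluate at $s_i=-\mu_i$. Let $\LL_l$ be the resulting space. Only the longest Weyl element survives in the constant term. Hence $\LL_l$ is square integrable modulo $\R_{>0}$, and the constant term embeds it in $\tau[\mu_1]\times\cdots\times\tau[\mu_l]$. Factoring the longest element gives
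\begin{equation}\label{stages}
\LL_l\subset\LL_i[-(l-i)s_\tau/2]\times\LL_{l-i}[is_\tau/2].
\end{equation}

\begin{lemma}\label{L2}
Let $\pi$ be cuspidal on $\wt\GL_j(\A)$, and let $M_l(s):\pi[s]\times\LL_l\to\LL_l\times\pi[s]$ be the standard operator. Suppose that $M_l$ has a pole at $s$, where $\Real s>0$, and that $M_i$ is holomorphic at $s+(l-i)s_\tau/2$ for all $i<l$. Then $(\pi[s]\times\LL_l)[-\nu]$ has a unitary irreducible subquotient, where $\nu=j\Real s/(kl+j)$.
\end{lemma}
\begin{proof}
By \eqref{stages}, the cuspidal components of the Eisenstein series for $\pi[s]\times\LL_l$ are given by the operators $M_i$, $0\le i\le l$, at these points. So its leading Laurent coefficient has the single exponent $(\mu_1,\ldots,\mu_l,s)$. After subtracting $\nu$, all proper partial sums are negative. The twisted form is therefore square integrable.
\end{proof}

\begin{proposition}\label{pole}
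For every $S$ we have $\alpha_S=s_\tau$, and this is the only pole of $\cc^S(s,\tau,\tau)$ in $\Real s\ge0$. Each $\LL_l$ has a nonzero vector unramified outside $S$. The Satake parameters of $\tau$ satisfy $q^{-s_\tau/2}<|t_i|<q^{s_\tau/2}$ outside $S$. Also $\tau$ has multiplicity one in the cuspidal spectrum.
\end{proposition}
\begin{proof}
Write $\cc^S(s)=\cc^S(s,\tau,\tau)$. By definition $\LL_2\ne0$. First let $S$ be such that $\LL_2$ has a nonzero vector unramified outside $S$. Suppose $\cc^S$ has a pole at $y\in(0,s_\tau)$. For $\pi=\tau$, the scalar factor of $M_2(s+s_\tau/2)$ is $\cc^S(s+s_\tau)\cc^S(s)$, which has a pole at $s=y$. So Lemma~\ref{L2} applies.

The real exponents of a unitary unramified representation are symmetric about $0$. Cancel those of $\tau_v$ in the integral domain $\Z[\R]$. We find that $\{-s_\tau/2,s_\tau/2,y+s_\tau/2\}$ is symmetric about its mean. This forces $y=s_\tau$, a contradiction. Hence $\alpha_S=s_\tau$ for large $S$, and so for all $S$. The hypothesis on $\LL_2$ then holds for all $S$, and the first assertion follows.

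The scalar factor for the longest element is $\prod_{a<b}\cc^S(s_a-s_b)$, and its multi-residue is nonzero. This gives the assertion on $\LL_l$. For $v\notin S$, both $L^S(s,\tau\times\bar\tau)$ and $L^{S\cup\{v\}}(s,\tau\times\bar\tau)$ have their first pole at $s_\tau$, and it is simple. So the local factor at $v$ is finite for $s\ge s_\tau$, which gives the bound.

Finally let $\mathcal M$ be the multiplicity space of $\tau$. The residue of $M(s)$ is the tensor product of the flip of $\mathcal M\otimes\mathcal M$ with a nonzero operator. It is semidefinite, so $\wedge^2\mathcal M=0$. (For such uses of positivity see \cite{LR2}.)
\end{proof}

We regard multisets as elements of the group ring $\Z[\C^*]$. Let $\mathsf q^u$ denote the element $q^u$. Put $\Delta_u=\mathsf q^{u/2}-\mathsf q^{-u/2}$ and $[l]_u=\Delta_{lu}/\Delta_u$.

\begin{proposition}\label{rational}
We have $s_\tau=d/e$ with coprime positive integers $d$ and $e$. For $v\notin S$, $t_{\tau,v}=x_v[d]_{1/e}$ for a multiset $x_v$ with $q^{-1/2e}<|x_{v,i}|<q^{1/2e}$. In particular $d\mid k$.
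\end{proposition}
\begin{proof}
Write $t=t_{\tau,v}$ and $u=s_\tau$. For every $l$, the parameter $t[l]_u$ of $\LL_l$ is unitary. By (T2) and Tadi\'c's classification \cite{Ta}, it is a sum of terms $y[l']_1$ with $q^{-1/2}<|y|<q^{1/2}$. So the coefficients of $t[l]_u\Delta_1$ are $\ge0$ outside the unit circle and $\le0$ inside it.

Let $t^\natural=t\Delta_1\sum_{i\ge0}\mathsf q^{-(i+1/2)u}$, so that $t[l]_u\Delta_1=t^\natural\Delta_{lu}$. Near $0$ the coefficients of $t^\natural$ are periodic under $q^u$. For large $l$, this periodic tail gives the coefficients of $t^\natural\Delta_{lu}$ on the annulus $q^{-2u}\le|y|\le q^{2u}$. Hence the tail vanishes. So $t^\natural\in\Z[\C^*]$ and
\begin{equation}\label{natural}
t^\natural\Delta_u=t\Delta_1.
\end{equation}
The linear map $y\mapsto\log_q|y|$ gives $u\deg t^\natural=k$, so $u=d/e$ is rational.

Now $t^\natural[d]_{1/e}=t[e]_{1/e}$. By Euclid's algorithm, $[d]_{1/e}$ and $[e]_{1/e}$ generate the unit ideal. Thus $t=x[d]_{1/e}$ and $t^\natural=x[e]_{1/e}$ for some $x\in\Z[\C^*]$. Looking at the terms of extreme modulus, the bound of Proposition~\ref{pole} gives the bound on $x$. The $d$ translates of $x$ which make up $t$ then have disjoint supports, so $x$ is a multiset.
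\end{proof}

\begin{proposition}\label{integral}
We have $e=1$.
\end{proposition}
This is proved in \S\ref{s:sieve}.

\begin{proof}[Proof of Theorem~\ref{speh}]
By the last two propositions, $t_\tau$ has the form \eqref{param}. Let $\Pi$ be an irreducible summand of $\LL_l$, where $dl\ge r$. At a tame place where $\Pi$ and $\tau$ are unramified, $\Pi_v=\Theta_{dl}(x_1)\times\cdots\times\Theta_{dl}(x_\kappa)$. By (T3) its highest derivative has order $K$.

We argue as in \cite[\S II.2]{KP}. The mirabolic subrepresentation $\Pi_v'=(\Phi^+)^{K-1}(\Phi^-)^{K-1}\Pi_v$ is nonzero, and its derivatives of order less than $K$ vanish. By weak approximation, evaluation at $1$ is nonzero on $\Pi'_v\otimes\Pi^v$. Expand it along the columns of the upper unipotent group, starting from the last. In the first $K-1$ steps the constant term vanishes on $\Pi'_v\otimes\Pi^v$, so the nontrivial coefficient is nonzero. If $kl=K$, this shows that $\Pi$ is globally generic. Otherwise only the constant term survives in step $K$, so $\Pi$ has a nonzero constant term of type $(kl-K,K)$. In both cases $k\mid K$, that is, $d\mid r$.

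Taking $l=r/d$, we see that every summand of $\LL_{r/d}$ is generic. So every nonzero form in $\LL_{r/d}$ has a nonzero Whittaker function. Let $\E_\tau$ be a summand of $\LL_{cr/d}$ which is unramified outside the smallest possible $S$. Its components there are the $\rho_c(x_v)$, and Lemma~\ref{localspeh} gives the local conditions.

By \eqref{stages}, the constant term of $\E_\tau$ of type $(K^c)$ is nonzero and lies in a tensor product of twists of $\LL_{r/d}$. So the semi-Whittaker coefficient with $c$ blocks of size $K$ is nonzero. By the global exchange of roots (\cite[\S7.1]{GRS}, \cite{GGS}), which involves only unipotent groups, this coefficient is an integral transform of the $(K,c)$ coefficient. The latter is therefore nonzero.
\end{proof}

\subsection{Proof of Proposition~\ref{integral}}\label{s:sieve}
If $r=1$, then $\tau$ is a twist of a linear cuspidal representation by a genuine character, and $s_\tau=1$ by \cite{JS}. So assume $r>1$. Then $F$ is totally complex. We argue by induction on $k$, and suppose $e\ge2$.

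Put $\tau^\circ=(x_v)$ and $\kappa=k/d$. Since $|\tr t_{\tau,v}^\nu|^2\ge q^{\nu(d-1)/e}|\tr x_v^\nu|^2$ for $\nu\ge1$,
\begin{equation}\label{small}
L^S(s,\tau^\circ\times\bar\tau^\circ)\text{ converges absolutely for }\Real s>1/e.
\end{equation}
As $|\det x_v|=1$, this forces $\kappa\ge2$. Put $j=\kappa-1$, so that $1\le j<k$.

Let $Q$ be large. Put $C=Q^{j(j+1)(j+2)}$ and $T=\log C$, and choose a prime $\mathfrak q$ of norm $\asymp Q^{j+1}$. Implied constants depend only on $\tau$ and on the small positive numbers $\epsilon,\delta$. We need three claims, whose proofs follow the main argument.

\begin{claim}\label{family}
For a fixed enlargement of $S$, there is a set $\F$ of $\gg C^{1/2}Q/\log Q$ pairwise non-isomorphic cuspidal representations $\pi$ of $\wt\GL_j(\A)$ with the following properties.
\begin{enumerate}
\item $s_\pi=1$, and the infinitesimal character of $\pi$ is bounded.
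\item At each finite $v\in S$, the cuspidal support of $\pi_v$ is unitary. It lies in fixed inertial classes, which do not occur in $\tau_v$.
\item Outside $S$, $\pi$ is ramified exactly at $\mathfrak q$ and at one prime $\mathfrak q_\pi$ of norm in $[Q,2Q]$. There its cuspidal support consists of unitary representations of $\wt\GL_1$ which have depth zero and are not unramified.
\end{enumerate}
\end{claim}

From now on, $L$-functions omit $S$ and the primes at which either factor is ramified.

\begin{claim}\label{upper}
Let $\pi\ne\pi'$ belong to $\F$. Then $L(1+\epsilon,\pi\times\bar\pi)\ll C^\epsilon$. In $\Real s\ge0$, the functions $L(s,\pi\times\bar\pi')$ and $L(s,\tau\times\bar\pi)$ are holomorphic and $\ll(C|1+s|)^{O(1)}$. On $\Real s=0$,
\[
L(s,\pi\times\bar\pi')\ll C^{1/2+\epsilon}Q^{-1}|1+s|^{O(1)}.
\]
\end{claim}

\begin{claim}\label{FE}
For $\pi\in\F$, the function $g(s)=L(s,\tau^\circ\times\bar\pi)$ is holomorphic and $\ll C^{O(1)}$ in the rectangle $-3\le\Real s\le2$, $|\Imag s-T|\le T/2$. In the part where $\Real s\le-1$ we have $|g(s)|=C^{1/2-\Real s+o(1)}$, uniformly.
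\end{claim}

Put
\[
\Sigma_\pi(X)=\frac1{2\pi i}\int_{\Real s=2}g(s)X^s\exp((s-iT)^2)\,ds.
\]
We first bound this from below. With $s_1=-2+iT$,
\[
\int_{C^{1-\delta}}^{C^{1+\delta}}\Sigma_\pi(X)X^{-s_1}\frac{dX}X=\frac1{2\pi i}\int_{\Real s=2}g(s)\exp((s-iT)^2)\frac{C^{(1+\delta)(s-s_1)}-C^{(1-\delta)(s-s_1)}}{s-s_1}\,ds.
\]
We may restrict to the rectangle of Claim~\ref{FE} and shift contours inside it, with an error $C^{O(1)}\exp(-T^2/4)$. Move the first term to $\Real s=-3$ and the second to $\Real s=-1$. The residue at $s_1$ has size $C^{5/2+o(1)}$, while the shifted integrals are at most $C^{5/2-\delta+o(1)}$. By Cauchy--Schwarz,
\begin{equation}\label{lower}
\int_{C^{1-\delta}}^{C^{1+\delta}}|\Sigma_\pi(X)|^2\frac{dX}X\gg C^{1-5\delta}.
\end{equation}

Next we bound it from above on average. Let $\mu=(\mu_v)_{v\notin S}$ run over the families of partitions, almost all empty, and put $\mathrm N\mu=\prod q_v^{|\mu_v|}$. Let $a_\pi(\mu)$ be the product of the Schur polynomials of the $\mu_v$ at the Satake parameters. We set it to zero if $\mu$ involves a ramified prime of $\pi$. By Cauchy's identity,
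\[
L(s,\pi\times\bar\pi')=\sum_\mu a_\pi(\mu)\overline{a_{\pi'}(\mu)}\,\mathrm N\mu^{-s},
\]
and likewise with $\tau^\circ$. Consider the inner product on sequences with the positive weights $(4\pi)^{-1/2}\exp(-\frac14\log^2(\mathrm N\mu/X))$. Then $\Sigma_\pi(X)=\langle a_{\tau^\circ}\mathrm N^{-iT},a_\pi\rangle$. Mellin inversion, \eqref{small} and Claim~\ref{upper} give
\[
\|a_{\tau^\circ}\|^2\ll X^{1/2+\epsilon},\qquad\|a_\pi\|^2\ll X^{1+\epsilon}C^\epsilon,\qquad\langle a_\pi,a_{\pi'}\rangle\ll C^{1/2+\epsilon}Q^{-1}\quad(\pi\ne\pi').
\]
The norm of a Gram matrix is at most its largest absolute row sum. Hence for $X\le C^{1+\delta}$ and $\epsilon$ small in terms of $\delta$,
\[
\sum_{\pi\in\F}|\Sigma_\pi(X)|^2\ll C^{1/2+2\delta}\big(C+|\F|C^{1/2}Q^{-1}\big)\ll|\F|\,C^{1+2\delta}Q^{-1}\log Q.
\]
Since $C$ is a fixed power of $Q$, this contradicts \eqref{lower} for small $\delta$. The proposition follows.

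\begin{proof}[Proof of Claim~\ref{family}]
Fix a prime $\mathfrak q'$ of norm in $[Q,2Q]$. We choose a compactly supported anti-genuine function $h=\otimes h_v$ on $\wt\GL_j(\A)/\R_{>0}$.

Add to $S$ a tame place $v_1$ where $\tau$ is unramified, and choose there a supercuspidal block which is not unramified. At each other finite $v\in S$, choose a principal series block with $j$ distinct inertial classes, none occurring in $\tau_v$. Let $h_v\ne0$ belong to the chosen block. We may take $|\det|$ constant on its support, since blocks are stable under unramified twists.

At one fixed $v_2\notin S$, let $h_{v_2}$ be spherical with Satake transform $\prod_{a\ne b}(1-qt_a/t_b)$. At $\mathfrak q$ and $\mathfrak q'$, let $h_v$ be the sum of the idempotents of those depth zero characters $(\chi_1,\ldots,\chi_j)$ of the Iwahori subgroup for which the $\chi_a^r$ are nontrivial and distinct. There $\|h_v\|^2=h_v(1)\asymp q_v^{j(j+1)/2}$. At the other finite places take the unit element. Let $h_\infty$ be smooth with small fixed support. Then $\|h\|^2\asymp C^{1/2}$.

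Suppose $\pi(h)\ne0$. By induction $s_\pi$ is an integer. Proposition~\ref{rational} and the choice of $h_{v_2}$ then give $s_\pi=1$. At $\mathfrak q$ and $\mathfrak q'$, the vectors fixed by the pro-$p$ Iwahori subgroup inject into the Jacquet module \cite{GGK}. So $\pi_v(h_v)$ is a projection of rank at most $j!\,r^j$, and the inertial classes are as stated. At these two places and in $S$ the classes are distinct, so the unitarity of $\pi_v$ forces its cuspidal support to be unitary. By uniform admissibility, the Hilbert--Schmidt norm of $\pi(h)$ is $O(1)$.

Let $y$ range over a small fixed compact set $\Omega$ of positive volume. The function $\sum_{\gamma\in\GL_j(F)}h(y^{-1}\gamma\,\cdot)$ is cuspidal because of $h_{v_1}$. Its terms have disjoint supports if the support of $h_\infty$ is small enough, independently of $Q$. Indeed an overlap is given by an element of $\GL_j(F)$ whose determinant is a unit, which lies in a fixed finite set, and which is close to $\R_{>0}$ at infinity. By Parseval's identity,
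\[
\sum_\pi w_\pi=\mathrm{vol}(\Omega)\|h\|^2,\qquad w_\pi=\sum_\varphi\int_\Omega|\pi(h)\varphi(y)|^2dy\ll1,
\]
where $\varphi$ runs over an orthonormal basis of $\pi$.

Now replace $h$ by $Dh$, with $D$ in the center of the enveloping algebra. This gives $\sum_\pi|\pi(D)|^2w_\pi\ll\|h\|^2$. So at least half of the total weight is carried by representations with bounded infinitesimal character. There are $\gg C^{1/2}$ of them, and they are non-isomorphic by Proposition~\ref{pole}. Finally let $\mathfrak q'$ vary.
\end{proof}

\begin{proof}[Proof of Claim~\ref{upper}]
Let $\sigma\in\F\cup\{\tau\}$, and write $M_v(-s)M_v(s)=\mu_v(s)^{-1}$. The functional equation of $M(s)$ gives
\begin{equation}\label{planch}
\cc(s,\sigma,\pi)\cc(-s,\pi,\sigma)=\prod_v\mu_v(s),
\end{equation}
where the product is over the omitted places. On $\Real s=0$ the left side is $|\cc(s,\sigma,\pi)|^2$.

The Plancherel factor $\mu_v$ is multiplicative in the cuspidal supports. For two supercuspidal representations it is regular at unitary data, and it is a nonzero constant if they are inertially inequivalent \cite{WLi}. Take two depth zero representations of $\wt\GL_1$ at a tame place. If they are inertially inequivalent, then $|\mu_v|=q_v$. Otherwise, at unitary data, $|\mu_v|=|\cc(y)|^{-2}\le16$ with $|y|=1$ \cite{GS}. At a complex place, $\mu_v$ is a polynomial whose leading coefficient has fixed modulus and whose roots are bounded in terms of the infinitesimal characters.

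So on $\Real s=0$ we have $\cc(s,\tau,\pi)\ll(C|1+s|)^{O(1)}$, and for $\sigma\in\F$,
\begin{equation}\label{axis}
|\cc(s,\sigma,\pi)|^2\ll(Q^{j+1}Q^2)^{j^2}|1+s|^{O(1)}=CQ^{-2j}|1+s|^{O(1)}.
\end{equation}

Each $\cc(s,\sigma,\pi)$ is holomorphic in $\Real s\ge0$, except for a simple pole at $1$ when $\sigma=\pi$ (Proposition~\ref{pole}). It has polynomial growth there. Indeed $M(s)$ is bounded in strips, and the local operators have nonzero matrix coefficients which are constant at the finite places and rational in $s$ at the complex places. Apply the Phragm\'en--Lindel\"of principle, with the extra factor $(s-1)/(s+1)$ if $\sigma=\pi$. It extends the bounds from the axis to the half-plane.

Far to the right, $L(s,\sigma\times\bar\pi)\ll1$ by the bound on the Satake parameters. Multiplying the values of $\cc$ at $s,s+1,\ldots$ gives the polynomial bounds of the claim. It also gives $L(1+\eta,\pi\times\bar\pi)\ll_\eta C^{O(1)}$ for $\eta>0$.

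We improve the last bound by a simple form of an argument of X.~Li \cite{XLi}. Split the nonnegative series $\log L$ at the prime powers of norm $B$. This gives
\[
\log L(1+2\eta,\pi\times\bar\pi)\le O_{B,\eta}(1)+B^{-\eta}\log L(1+\eta,\pi\times\bar\pi).
\]
For large fixed $B$ we get $L(1+2\eta,\pi\times\bar\pi)\ll_\eta C^\epsilon$. By Cauchy--Schwarz for the logarithms, the same bound holds for $L(s,\pi\times\bar\pi')$ on $\Real s=1+2\eta$. Convexity gives the bound $C^\epsilon|1+s|^{O(1)}$ on $\Real s=1$. Together with \eqref{axis} this proves the last assertion.
\end{proof}

\begin{proof}[Proof of Claim~\ref{FE}]
For $a=d$ or $e$, put $g_a(s)=\prod_{i=1}^ag(s+\frac{2i-a-1}{2e})$. Thus $g_d(s)=L(s,\tau\times\bar\pi)$, and $g_e$ is the analogous Euler product for $t^\natural$. Put $u=d/a$. By \eqref{natural}, in both cases
\begin{equation}\label{tele}
\cc(s,\tau,\pi)=g_a(s+\tfrac{1-u}2)/g_a(s+\tfrac{1+u}2).
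\end{equation}
So $g_a$ is meromorphic, and it has polynomial growth in $\Real s\ge\frac{1-u}2$.

We first show that $g_a$ is entire. The conclusion of Lemma~\ref{L2} is impossible for $\tau$ and $\pi$, in either order. Indeed their inertial classes at $v_1$ are disjoint, so unitarity would force $\Real s=\nu$. By induction on $l$, all the $M_l(s)$ are holomorphic in $\Real s>0$. Their scalar factors telescope by \eqref{tele}, because $s_\tau=d/e$ and $s_\pi=1$. Hence
\[
g_a(s+\tfrac{1-lu}2)/g_a(s+\tfrac{1+lu}2)
\]
is holomorphic in $\Real s>0$. Letting $l\to\infty$ shows that $g_a$ is entire.

Put $\gamma_a(s)=g_a(s)/\overline{g_a(1-\bar s)}$. By \eqref{planch} and \eqref{tele},
\[
\gamma_a(s)/\gamma_a(s+u)=B\prod_i(s-\varrho_i),\qquad|B|\asymp(\mathrm N\mathfrak q\,\mathrm N\mathfrak q_\pi)^{jk}\asymp C^d,
\]
with a fixed number of bounded roots $\varrho_i$. The function $\gamma_a$ has no poles far to the left and no zeros far to the right. So in each class modulo $u$, its order far to the right is $-\nu$, where $\nu$ lies between $0$ and the number of roots in the class. Select $\nu$ roots in each class, and let $I$ be the set of selected indices. Write
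\[
\gamma_a(s)=p(s)\prod_{i\in I}\Gamma\Big(1-\frac{s-\varrho_i}u\Big)\prod_{i\notin I}\Gamma\Big(\frac{s-\varrho_i}u\Big)^{-1}.
\]
Then $p(s)/p(s+u)$ is a constant of modulus $\asymp C^d$. The function $p$ has no zeros or poles far to the right, hence none at all.

By the Poisson inequality in a half-plane, $\int_\R\big|\log|g_a(y+it)|\big|(1+t^2)^{-1}dt$ is bounded for $|y-\frac12|\le\frac u2$. Hence $\big|\log|p|\big|(1+t^2)^{-2}$ is integrable over this strip. By the mean value property, the harmonic function $\log|p|$ has polynomial growth in $\C$. So $\log p$ is a polynomial, and it is linear since $p(s)/p(s+u)$ is constant. Now $|\gamma_a|=1$ on $\Real s=\frac12$. Stirling's formula gives, for bounded $\Real s$ and $\Imag s\asymp T$,
\[
|\gamma_a(s)|=C^{a(1/2-\Real s)}T^{O(1)}.
\]

Since $[d]_{1/e}$ and $[e]_{1/e}$ generate the unit ideal, $g$ is a fixed finite product of shifts of $g_d^{\pm1}$ and $g_e^{\pm1}$. Hence in the same range
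\begin{equation}\label{gFE}
|g(s)|=C^{1/2-\Real s}T^{O(1)}|g(1-\bar s)|.
\end{equation}
By \eqref{small}, Claim~\ref{upper} and Cauchy--Schwarz for the logarithms, $g^{\pm1}$ is holomorphic and $\ll C^\epsilon$ in $\Real s\ge\frac12+\frac1e$. The identity
\[
g(s)=g_d(s+\tfrac{d-1}{2e})\prod_{i=1}^{d-1}g(s+\tfrac ie)^{-1}
\]
shows that $g$ is holomorphic and $\ll(C|1+s|)^{O(1)}$ in $\Real s\ge\frac12$. The claim now follows from \eqref{gFE}.
\end{proof}

\end{document}
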